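\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\T}{^{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Orthogonal simplices as sphere coverings]{Optimality and uniqueness of orthogonal simplices as sphere coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that for $n \geq 10^4 k^{5/2}$, the unique optimal covering of $S^{n-1}$ by $n+k$ congruent caps is given by $k$ mutually orthogonal regular simplices whose dimensions differ by at most one. This settles a conjecture of B\"or\"oczky and Wintsche in this range. For this, we combine a semidefinite bound, which is not sharp unless $k$ divides $n$, with a quantitative form of complementary slackness on pairs of adjacent facets. We also show that these coverings are strict local optima for all $k \leq n$.
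\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A covering of the unit sphere $S^{n-1} \subseteq \R^n$ is a collection of spherical caps whose union is the whole sphere. We only consider congruent caps, and we describe a covering by the set $C$ of its centers. The covering radius of $C$ is the smallest angular radius for which the caps cover, and $C$ is optimal if no set of the same size has a smaller covering radius. The covering radius is less than $\pi/2$ exactly when the origin is an interior point of the convex hull $K$ of $C$. In that case it equals $\arccos(1/R)$, where
\begin{equation}\label{eq:R}
R = \max\{|x| : x \in K^\circ\}, \qquad K^\circ = \{x \in \R^n : \langle u, x\rangle \leq 1 \text{ for all } u \in K\}.
\end{equation}
Equivalently, $1/R$ is the radius of the largest ball around the origin that fits in $K$.

For $n+k$ points with $1 \leq k \leq n$, there is a natural candidate. Write $\R^n$ as an orthogonal sum of $k$ subspaces whose dimensions $d_1,\dots,d_k$ differ by at most one, and inscribe a regular simplex in the unit sphere of each subspace. Let $C_{n,k}$ be the set of all vertices of these simplices. Here $K^\circ$ is a product of regular simplices with circumradii $d_1,\dots,d_k$, so $R^2$ is equal to
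\begin{equation}\label{eq:F}
F(n,k) = \sum_{l=1}^k d_l^2 = (2q+1)n - q(q+1)k, \qquad q = \lfloor n/k \rfloor.
\end{equation}
In 2003, B\"or\"oczky and Wintsche conjectured that $C_{n,k}$ is optimal for all $1 \leq k \leq n$ \cite[Conjecture 1.3]{BW}; see also \cite[Chapter 6]{Boroczky} and \cite{LSS}.

In this paper, we prove this conjecture, together with uniqueness up to isometry, whenever
\begin{equation}\label{eq:range}
n \geq 10^4\, k^2 \sqrt{h},
\end{equation}
where $h$ is the distance from $n$ to the nearest multiple of $k$. Since $h \leq k/2$, this includes all $n \geq 10^4 k^{5/2}$. For each fixed $k$, the problem of covering $S^{n-1}$ by $n+k$ caps is therefore solved in all but finitely many dimensions. We do not prove the full conjecture. For the pairs $(n,k)$ that violate \eqref{eq:range}, we show that $C_{n,k}$ is a strict local optimum and that its value of $R^2$ is within $k/4$ of the minimum.

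Few optimal coverings are known in high dimensions. The case $k=1$ of the conjecture is the classical extremal property of the regular simplex, and B\"or\"oczky and Wintsche proved the case $k=2$ \cite{BW}. For $k=n$ the configuration is the cross-polytope. Its optimality was shown by Fejes T\'oth for $n=3$ \cite{FejesToth}, by Dalla, Larman, Mani-Levitska, and Zong for $n=4$ \cite{DLMZ}, and by Borodachov among antipodal configurations for all $n$ \cite{Borodachov}. This case is also the subject of a recent preprint of Ivanov \cite{Ivanov}. For general $k \leq n$, Tikhomirov proved $R \geq cn/\sqrt{k}$ with an absolute constant $c>0$, which is the correct order of magnitude \cite{Tikhomirov}. We are not aware of any pair $(n,k)$ with $3 \leq k \leq n$ and $k \nmid n$ for which the optimal covering was known. These pairs are the subject of this paper; when $k$ divides $n$, the optimal value already follows from the first step of our argument.

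Our strategy has a parallel in the packing problem. De Laat, Leijenhorst, and de Muinck Keizer \cite{LLM} proved that the $D_4$ root system is the unique optimal kissing configuration in $\R^4$ using the Lasserre hierarchy \cite{Lasserre,LV}, whose variables are positive semidefinite kernels on small subsets of a configuration. In their setting, the level of the hierarchy indexed by single points is not sharp, but the level indexed by pairs is. Complementary slackness then leaves only finitely many inner products, which is enough to identify the configuration. Our argument for coverings has a similar outline. We do not need their zonal matrices, and the proof involves no computer calculations.

A covering condition does not constrain small subsets of $C$ directly, so we first have to produce a moment matrix. We choose a facet of $K$ with probability proportional to the volume of its cone, and we consider the moments of the indicator functions of its vertices together with its normal vector, which is an $\mathrm{O}(n)$-equivariant function of the facet. Positive semidefiniteness of this matrix gives $R^2 \geq n^2/k$. If $j$ is the remainder of $n$ modulo $k$, then
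\begin{equation}\label{eq:gap}
F(n,k) - \frac{n^2}{k} = \frac{j(k-j)}{k} \leq \min\{j,k-j\} = h,
\end{equation}
so this bound is sharp only if $k$ divides $n$. In effect, it allows the simplices to have the fractional dimension $n/k$, and the main difficulty is to recover the fact that dimensions are integers.

We have two technical contributions. The first is a refinement of the semidefinite bound in which the slack is explicit. It measures how far the inner products between a point of $C$ and the facet normals are from taking only two values. The second is an argument on pairs of adjacent facets, which shows that small slack forces an approximate partition of $C$ into $k$ simplices. What matters here is that the error is \emph{linear} in the slack. Under \eqref{eq:range}, a configuration pays more for its slack than it can gain from the error, so that an optimal configuration has no slack at all.

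Several ingredients are known in other contexts. The second moment matrix of the facet normals defines the ellipsoid of Lutwak, Yang, and Zhang \cite{LYZ1}, and our use of it is related to their Cram\'er--Rao inequality \cite{LYZ2}. The facet probabilities are the Wachspress coordinates of the origin in $K^\circ$; see \cite{Warren}. The partition argument can be seen as a stable version of the theorem of Kaibel and Wolff that simple $0/1$-polytopes are products of simplices \cite{KW}.

The paper is organized as follows. In Section~\ref{sec:moments}, we construct the moment matrix and derive the semidefinite bound. In Section~\ref{sec:near}, we study configurations for which this bound is nearly attained. In Section~\ref{sec:pairs}, we use pairs of adjacent facets to construct the partition, and in Section~\ref{sec:applications} we prove the results on coverings.

\section{Moment matrices for coverings}\label{sec:moments}

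Throughout, $n \geq 2$ and $1 \leq k \leq n$, and we write
\[
m = n+k, \qquad \lambda = n/k, \qquad \theta = \lambda + 1, \qquad q = \lfloor \lambda \rfloor.
\]
We fix vectors $u_1,\dots,u_m \in \R^n$ with $|u_i| \leq 1$, not necessarily distinct, whose convex hull $K$ has the origin in its interior. We define $R$ by \eqref{eq:R}.

\subsection{A random facet}

Fix a triangulation of the boundary of $K$ that uses only vertices of $K$, and label each vertex by one index $i$ for which it equals $u_i$. Let $\Jj$ be the family of index sets of the $(n-1)$-dimensional simplices. For $J \in \Jj$, the vectors $u_i$ with $i \in J$ form a basis of $\R^n$. Let $x_J$ be the vector satisfying $\langle u_i, x_J\rangle = 1$ for all $i \in J$. Since the simplex lies in a facet of $K$, we have $x_J \in K^\circ$, and hence $|x_J| \leq R$.

The cones over these simplices with apex at the origin dissect $K$, so the numbers
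\[
\pi_J = \frac{|\det(u_i : i \in J)|}{n!\,\vol(K)}
\]
are positive and sum to one. From now on, $J$ is a random element of $\Jj$ with this distribution, $T = \{1,\dots,m\} \setminus J$ is its complement, and $x = x_J$. Note that $|T| = k$. Define
\[
p_i = \Prob(i \in J), \qquad c_i = \Prob(i \in T), \qquad y_i = \E[1_{i \in J}\, x], \qquad \Gamma = \E[xx\T].
\]
Then $p_i + c_i = 1$, $\sum_i p_i = n$, $\sum_i c_i = k$, and
\begin{equation}\label{eq:trace}
R^2 \geq \E |x|^2 = \tr \Gamma.
\end{equation}
All our lower bounds on $R^2$ will be lower bounds on $\tr \Gamma$.

\begin{lemma}\label{lem:linear}
We have $\E x = 0$, $\sum_i u_i y_i\T = I$, and $\langle u_i, y_i\rangle = p_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $N(z)$ be the outer unit normal of $K$ at a boundary point $z$. By the divergence theorem,
\[
\int_{\partial K} N(z)\, dz = 0 \qquad\text{and}\qquad \int_{\partial K} z N(z)\T\, dz = \vol(K)\, I.
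\]
The simplex with index set $J$ has normal $x_J/|x_J|$ and centroid $\frac1n\sum_{i \in J} u_i$. Its hyperplane is at distance $1/|x_J|$ from the origin, so its area is $n \pi_J \vol(K) |x_J|$. Substituting this in the two integrals gives the first two claims. The third holds because $\langle u_i, x\rangle = 1$ whenever $i \in J$.
\end{proof}

If $\Gamma a = 0$, then $\langle a, x\rangle$ vanishes identically, and so $a = \sum_i u_i \langle y_i, a\rangle = 0$. Thus $\Gamma$ is positive definite. Moreover, since $\E\langle u_i, x\rangle = 0$, the event $i \in J$ cannot be certain, so $c_i > 0$ for all $i$.

\subsection{The semidefinite bound}

The moment matrix of $1$, $1_{i \in J}$, and the coordinates of $x$ is
\[
\begin{pmatrix} 1 & p_i & 0 \\ p_i & p_i & y_i\T \\ 0 & y_i & \Gamma \end{pmatrix}.
\]
It is positive semidefinite, and taking a Schur complement gives
\begin{equation}\label{eq:schur}
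y_i\T \Gamma^{-1} y_i \leq p_i c_i.
\end{equation}
Set $X = \Gamma/\lambda$ and $\alpha_i = \sqrt{\lambda p_i c_i}$. By \eqref{eq:schur}, there are vectors $w_i$ with $|w_i| \leq 1$ and $\Gamma^{-1/2} y_i = \sqrt{p_ic_i}\, w_i$. Lemma~\ref{lem:linear} then gives
\begin{equation}\label{eq:frame}
\sum_i \alpha_i u_i w_i\T = X^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:first}
The number $D = (\tr \Gamma - n^2/k)/\lambda$ satisfies
\begin{equation}\label{eq:sos}
D = \tr(X + 2X^{-1/2} - 3I) + \sum_i \big(\sqrt{p_i} - \sqrt{\lambda c_i}\big)^2 + 2\sum_i \alpha_i \big(1 - \langle u_i, w_i\rangle\big),
\end{equation}
and each of the three terms is nonnegative. In particular, $R^2 \geq n^2/k$.
\end{proposition}

\begin{proof}
The second term equals $2n - 2\sum_i \alpha_i$, and by \eqref{eq:frame} the third term equals $2\sum_i \alpha_i - 2\tr X^{-1/2}$. So the right-hand side is $\tr X - n = D$. For $\xi > 0$ we have
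\begin{equation}\label{eq:scalar}
\xi + 2\xi^{-1/2} - 3 = (\sqrt{\xi}-1)^2\,\big(1 + 2/\sqrt{\xi}\big) \geq (\sqrt{\xi}-1)^2,
\end{equation}
which shows the first term is nonnegative. The third term is nonnegative because $|u_i|, |w_i| \leq 1$.
\end{proof}

\section{Configurations close to the bound}\label{sec:near}

For each $i$, define the affine function
\[
\sigma_i(z) = c_i \big(1 - \langle u_i, z\rangle\big), \qquad z \in \R^n.
\]
We write $\sigma_i$ for the random variable $\sigma_i(x)$. It vanishes when $i \in J$, and it has mean $c_i$ by Lemma~\ref{lem:linear}. Hence its conditional mean given $i \in T$ is $1$. We record the deviation from this value in the vector $r(J) \in \R^m$ with entries
\[
r_i(J) = \sigma_i(x_J) - 1_{i \in T},
\]
and we call
\[
\varepsilon = \E |r(J)|^2
\]
the \emph{slack} of the configuration. The vector $r(J)$ is supported on $T$. The slack is zero exactly when, for each $i$, the inner product $\langle u_i, x\rangle$ equals $1$ if $i \in J$ and $1 - 1/c_i$ if $i \in T$.

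\subsection{Approximate isotropy}

We first extract some rough estimates from \eqref{eq:sos}.

\begin{lemma}\label{lem:isotropy}
Suppose $D \leq 10^{-4}$. Then $\Gamma \preceq 1.03\lambda I$, and for all $i$,
\[
0.97 \leq \theta c_i \leq 1.03 \qquad\text{and}\qquad \theta p_i \geq 0.97\lambda.
\]
Moreover, for all $\varphi \in \R^m$,
\begin{equation}\label{eq:variance}
\Var\Big(\sum_i \varphi_i \sigma_i\Big) \leq \frac{2}{\theta}\, |\varphi|^2.
\end{equation}
\end{lemma}

\begin{proof}
Each term in \eqref{eq:sos} is at most $10^{-4}$. By \eqref{eq:scalar}, every eigenvalue $\xi$ of $X$ satisfies $|\sqrt{\xi} - 1| \leq 0.01$. Thus $X \preceq 1.03 I$ and $X^{-1/2} \preceq 1.02 I$.

Since $\lambda c_i - p_i = \theta c_i - 1$, we have
\[
0.01 \geq \big|\sqrt{\lambda c_i} - \sqrt{p_i}\big| = \frac{|\theta c_i - 1|}{\sqrt{\lambda c_i} + \sqrt{p_i}} \geq \frac{|\theta c_i - 1|}{\sqrt{\theta c_i} + 1} = \big|\sqrt{\theta c_i} - 1\big|.
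\]
This gives the bounds on $c_i$, and then $\theta p_i = \theta - \theta c_i \geq \lambda - 0.03 \geq 0.97\lambda$. It follows that $\alpha_i \geq 0.97\lambda/\theta$.

Let $a$ be a unit vector, and define $S \geq 0$ by $S^2 = \sum_i \alpha_i \langle u_i, a\rangle^2$. The third term in \eqref{eq:sos} is at least $\sum_i \alpha_i |u_i - w_i|^2$. By \eqref{eq:frame} and the Cauchy--Schwarz inequality,
\[
S^2 = a\T X^{-1/2} a + \sum_i \alpha_i \langle u_i, a\rangle \langle u_i - w_i, a\rangle \leq 1.02 + 0.01 S,
\]
so $S^2 \leq 1.04$ and $\sum_i \langle u_i, a\rangle^2 \leq 1.1\theta/\lambda$. In other words, the matrix with columns $u_i$ has squared operator norm at most $1.1\theta/\lambda$. The variance in \eqref{eq:variance} equals $b\T \Gamma b$ with $b = \sum_i \varphi_i c_i u_i$, so it is at most
\[
1.03\lambda \cdot \frac{1.1\theta}{\lambda} \cdot \frac{1.03^2}{\theta^2}\, |\varphi|^2 \leq \frac{2}{\theta}\,|\varphi|^2. \qedhere
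\]
\end{proof}

\subsection{A bound with explicit slack}

Proposition~\ref{prop:first} compares all points with the single parameter $\lambda$. This cannot be sharp for $C_{n,k}$ when its simplices have two different dimensions. We therefore give each point its own parameter $\lambda_i = p_i/c_i$. For $C_{n,k}$, this is the dimension of the simplex containing $u_i$.

\begin{proposition}\label{prop:second}
If $D \leq 10^{-4}$, then
\[
\tr \Gamma \geq \sum_i \frac{p_i^2}{c_i} + 0.4\,\lambda\theta\,\varepsilon.
\]
\end{proposition}

\begin{proof}
Fix $i$, and set $u = u_i$, $v = y_i/p_i$, and $Z = \Gamma/\lambda_i$. By Lemma~\ref{lem:isotropy} we have $\lambda_i \geq 0.94\lambda$, and so $Z \preceq 2I$. Lemma~\ref{lem:linear} gives $\langle u, v\rangle = 1$, and \eqref{eq:schur} gives $v\T Z^{-1} v \leq 1$. Expanding and using $\langle u, v\rangle = 1$, we find
\begin{align*}
2u\T Z v - u\T Z u - 1 &= (u-v)\T (2I - Z)(u-v) + v\T Z^{-1}(I-Z)^2 v \\
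&\qquad + 2\big(1 - |u|^2\big) + \big(1 - v\T Z^{-1} v\big).
\end{align*}
All four terms on the right are nonnegative. Multiplying by $p_i\lambda_i/2$ gives
\begin{equation}\label{eq:perpoint}
u_i\T \Gamma y_i \geq p_i\lambda_i + \frac{p_i}{2}\big(u_i\T \Gamma u_i - \lambda_i\big).
\end{equation}
Since $\sigma_i$ has mean $c_i$ and vanishes unless $i \in T$, we have
\[
\E r_i^2 = \E \sigma_i^2 - c_i = c_i^2\big(1 + u_i\T \Gamma u_i\big) - c_i = c_i^2\big(u_i\T \Gamma u_i - \lambda_i\big).
\]
By Lemma~\ref{lem:isotropy}, $p_i/c_i^2 \geq 0.8\lambda\theta$, so the last term in \eqref{eq:perpoint} is at least $0.4\lambda\theta\, \E r_i^2$. Finally, $\sum_i u_i\T \Gamma y_i = \tr \Gamma$ by Lemma~\ref{lem:linear}, and the result follows by summing \eqref{eq:perpoint} over $i$.
\end{proof}

\section{Pairs of adjacent facets}\label{sec:pairs}

The Cauchy--Schwarz inequality gives only $\sum_i p_i^2/c_i \geq n^2/k$. To do better, we will partition the indices into $k$ parts such that the numbers $c_i$ sum to nearly one on each part. We call a set a \emph{transversal} of a partition if it contains exactly one element of each part.

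\subsection{Exchanging a vertex}

Let $J \in \Jj$ and $i \in J$. The face $J \setminus \{i\}$ lies in exactly one other simplex of the triangulation. We denote this simplex by $J^i$, and we write $l(J,i)$ for the element of $J^i \setminus J$. Let
\[
\rho(J,i) = \pi_{J^i}/\pi_J.
\]

\begin{lemma}\label{lem:exchange}
For every function $f \colon \Jj \to \R$,
\begin{equation}\label{eq:reversible}
\E \sum_{i \in J} \rho(J,i) f(J^i) = n\, \E f(J).
\end{equation}
Moreover, if $J \in \Jj$, $i \in J$, and $l = l(J,i)$, then
\begin{equation}\label{eq:exchange}
\rho(J,i)\, \sigma_i(x_{J^i}) = \frac{c_i}{c_l}\, \sigma_l(x_J).
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:reversible} is the sum of $\pi_{J^i} f(J^i)$ over all pairs $(J,i)$ with $i \in J$. Every simplex has $n$ neighbors, so it occurs $n$ times as $J^i$.

For \eqref{eq:exchange}, consider the square matrix whose columns are the vectors $(u_j, 1)$ with $j \in J \cup \{l\}$. For any $z \in \R^n$, row operations replace the entries of the last row by $1 - \langle u_j, z\rangle$. Computing the absolute value of the determinant with $z = x_J$ and with $z = x_{J^i}$ gives
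\[
\pi_J \big(1 - \langle u_l, x_J\rangle\big) = \pi_{J^i} \big(1 - \langle u_i, x_{J^i}\rangle\big),
\]
which is \eqref{eq:exchange}.
\end{proof}

\subsection{Constructing the partition}

For a partition $P_1,\dots,P_k$ of $\{1,\dots,m\}$ into nonempty parts, define
\[
\nu_l = |T \cap P_l| \qquad\text{and}\qquad \delta_l = \E\nu_l - 1 = \sum_{i \in P_l} c_i - 1.
\]
Note that $\sum_l \delta_l = 0$.

\begin{proposition}\label{prop:partition}
Suppose $D \leq 10^{-4}$ and $k\sqrt{\varepsilon} \leq 10^{-3}$. Then there is a partition into $k$ nonempty parts such that
\[
\sum_l |\delta_l| \leq 2\sum_l \Var \nu_l \leq 1300\,(1 + 5n\varepsilon)\, k\varepsilon.
\]
In particular, if $\varepsilon = 0$, then $T$ is always a transversal of this partition.
\end{proposition}

\begin{proof}
We read off the partition from the neighbors of one well-chosen simplex. Apply \eqref{eq:reversible} with $f = 1$ and with $f = |r|^2$. By Markov's inequality, there is a $J_0 \in \Jj$ such that
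\begin{equation}\label{eq:J0}
|r^0|^2 \leq 4\varepsilon, \qquad \sum_{i \in J_0} \rho_i \leq 4n, \qquad \sum_{i \in J_0} \rho_i |r^i|^2 \leq 4n\varepsilon,
\end{equation}
where we abbreviate $r^0 = r(J_0)$, $r^i = r(J_0^i)$, and $\rho_i = \rho(J_0,i)$. Indeed, each of these three inequalities fails with probability at most $1/4$. Write $x^0$ and $x^i$ for the vectors $x_J$ belonging to $J_0$ and $J_0^i$. Let $T_0$ be the complement of $J_0$, and for $l \in T_0$ define
\[
P_l = \{l\} \cup \{i \in J_0 : l(J_0,i) = l\}.
\]
These sets form a partition into $k$ parts, which we index by $T_0$. By construction, the complements of $J_0$ and of all its neighbors $J_0^i$ are transversals.

For $i \in J_0$, let $t_i = \sigma_i(x^i)$, which is $1$ plus the $i$th entry of $r^i$. For $l \in T_0$ we have $|\sigma_l(x^0) - 1| \leq |r^0| \leq 0.002$. So \eqref{eq:exchange} and Lemma~\ref{lem:isotropy} give
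\begin{equation}\label{eq:rhot}
0.9 \leq \rho_i t_i \leq 1.1.
\end{equation}
If $\rho_i > 3$, then $t_i < 1/2$, so $|r^i| > 1/2$, and then $\rho_i \leq 16n\varepsilon$ by \eqref{eq:J0}. Hence
\begin{equation}\label{eq:rhomax}
\rho_i \leq 3 + 16n\varepsilon \quad\text{for all } i \in J_0.
\end{equation}

Consider the affine map $Y \colon \R^n \to \R^{T_0}$ with components
\[
Y_l(z) = \sum_{j \in P_l} \sigma_j(z),
\]
and let $\mathbf 1$ be the all-ones vector. Whenever the complement of $J$ is a transversal, we have $|Y(x_J) - \mathbf 1| = |r(J)|$. The functions $\sigma_i$ with $i \in J_0$ form a system of affine coordinates on $\R^n$. In these coordinates $x^0$ is the origin, and $x^i$ is $t_i$ times the $i$th basis vector. Therefore,
\begin{equation}\label{eq:Y}
Y(z) = Y(x^0) + \sum_{i \in J_0} \sigma_i(z)\, g_i, \qquad\text{where } g_i = \frac{Y(x^i) - Y(x^0)}{t_i}.
\end{equation}
Let $b_i = |r^i| + |r^0|$. From \eqref{eq:rhot} and \eqref{eq:J0} we obtain
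\[
|g_i| \leq \frac{10}{9}\rho_i b_i \qquad\text{and}\qquad \sum_{i \in J_0} \rho_i b_i^2 \leq 2 \cdot 4n\varepsilon + 2 \cdot 4n \cdot 4\varepsilon = 40n\varepsilon.
\]
Using the Cauchy--Schwarz inequality for the first sum and \eqref{eq:rhomax} for the second, we find
\begin{equation}\label{eq:g}
\sum_{i \in J_0} |g_i| \leq 15 n\sqrt{\varepsilon} \qquad\text{and}\qquad \sum_{i \in J_0} |g_i|^2 \leq 50\,(3 + 16n\varepsilon)\, n\varepsilon.
\end{equation}

The first of these bounds controls the mean of $Y(x)$. We have $\E Y_l(x) = 1 + \delta_l$. Taking expectations in \eqref{eq:Y}, and using $c_i \leq 1.03/\theta$ and $n/\theta \leq k$, shows that
\begin{equation}\label{eq:mean}
|\delta_l| \leq |r^0| + \sum_{i \in J_0} c_i |g_i| \leq 18 k\sqrt{\varepsilon} \leq \frac12.
\end{equation}
The second controls its variance. Applying \eqref{eq:variance} to each component of \eqref{eq:Y} gives
\[
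\sum_l \Var Y_l(x) \leq \frac{2}{\theta} \sum_{i \in J_0} |g_i|^2 \leq 100\,(3 + 16n\varepsilon)\, k\varepsilon.
\]
Now $\nu_l = Y_l(x) - \sum_{j \in P_l} r_j(J)$. Since $r(J)$ has at most $k$ nonzero entries,
\[
\sum_l \Big(\sum_{j \in P_l} r_j(J)\Big)^2 \leq k\,|r(J)|^2.
\]
It follows that
\[
\sum_l \Var \nu_l \leq 2\sum_l \Var Y_l(x) + 2k\varepsilon \leq (602 + 3200 n\varepsilon)\, k\varepsilon,
\]
which proves the second inequality in the proposition.

For the first inequality, we use that $\nu_l$ is an integer. This gives $\E(\nu_l - 1)^2 \geq \E|\nu_l - 1| \geq |\delta_l|$, and so by \eqref{eq:mean},
\[
\Var \nu_l \geq |\delta_l| - \delta_l^2 \geq |\delta_l|/2.
\]
Finally, if $\varepsilon = 0$, then each $\nu_l$ has mean one and variance zero.
\end{proof}

\subsection{Integrality}

We can now use that the parts have integer sizes.

\begin{lemma}\label{lem:integer}
For every partition into $k$ nonempty parts,
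\[
\sum_i \frac{p_i^2}{c_i} \geq F(n,k) - (q+2)\sum_l |\delta_l|.
\]
\end{lemma}

\begin{proof}
Let $d_l = |P_l| - 1$, and set
\[
\beta_l = \sum_{i \in P_l} p_i = d_l - \delta_l \qquad\text{and}\qquad \gamma_l = \sum_{i \in P_l} c_i = 1 + \delta_l.
\]
By the Cauchy--Schwarz inequality, $\sum_{i \in P_l} p_i^2/c_i \geq \beta_l^2/\gamma_l$. Since $\sum_l \beta_l = n$ and $\sum_l \gamma_l = k$, formula \eqref{eq:F} gives
\[
\sum_l \frac{\beta_l^2}{\gamma_l} - F(n,k) = \sum_l \frac{a_l(a_l - \gamma_l)}{\gamma_l}, \qquad\text{where } a_l = \beta_l - q\gamma_l.
\]
A summand on the right is negative only if $0 < a_l < \gamma_l$, and then it is at least $-\min\{a_l, \gamma_l - a_l\}$. Because $d_l$ is an integer, either $d_l \leq q$ or $d_l \geq q+1$. In the first case,
\[
a_l = d_l - q - (q+1)\delta_l \leq (q+1)|\delta_l|,
\]
and in the second case,
\[
\gamma_l - a_l = q + 1 - d_l + (q+2)\delta_l \leq (q+2)|\delta_l|. \qedhere
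\]
\end{proof}

\section{Applications to sphere coverings}\label{sec:applications}

\subsection{Local optimality in all dimensions}

We first treat the configurations that have the combinatorial type of a direct sum of simplices. Here we need no assumption on $D$ or on the ratio $n/k$.

\begin{lemma}\label{lem:join}
Suppose there is a partition $P_1,\dots,P_k$ of which $T$ is always a transversal. Then $\tr\Gamma \geq F(n,k)$, and equality implies that $\{u_1,\dots,u_m\}$ is the image of $C_{n,k}$ under an orthogonal transformation.
\end{lemma}

\begin{proof}
Let $d_l = |P_l| - 1$, and let $j_l$ be the random element of $T \cap P_l$. It takes each value $i \in P_l$ with probability $c_i > 0$, so the functions of $j_l$ with mean zero form a space of dimension $d_l$. Let $\xi_l$ be the random vector in $\R^{d_l}$ whose entries form an orthonormal basis of this space. Then
\[
u_{j_l} - \E u_{j_l} = W_l \xi_l
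\]
for some $n \times d_l$ matrix $W_l$. Since $\sum_l d_l = n$, the matrix $W = (W_1\ \cdots\ W_k)$ is square. Let $A$ be the covariance matrix of $(\xi_1,\dots,\xi_k)$, and let $H = W\T W$. The diagonal blocks of $A$ are identity matrices, and the diagonal blocks $H_l = W_l\T W_l$ of $H$ satisfy
\begin{equation}\label{eq:Hl}
\tr H_l = \E|u_{j_l}|^2 - |\E u_{j_l}|^2 \leq 1.
\end{equation}

The random vector $z = \sum_{i \in J} u_i = \sum_i u_i - \sum_l u_{j_l}$ has covariance matrix $WAW\T$. By Lemma~\ref{lem:linear}, we have $\E x = 0$ and $\E[zx\T] = I$. The covariance matrix of $(x,z)$ is therefore
\[
\begin{pmatrix} \Gamma & I \\ I & WAW\T \end{pmatrix} \succeq 0.
\]
This shows that $W$ and $A$ are invertible and that
\[
\tr\Gamma \geq \tr (WAW\T)^{-1} = \tr(A^{-1}H^{-1}).
\]

The function $\Phi(A,H) = \tr(A^{-1}H^{-1})$ is strictly convex on pairs of positive definite matrices. Convexity is a special case of results of Lieb and Ando \cite{Lieb,Ando}, and strict convexity can be checked directly: the second derivative of $\Phi$ in the direction of a pair $(A',H')$ of symmetric matrices is
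\[
2\tr(M\T M + M\T N + N\T N),
\]
where $M = A^{-1/2}A'A^{-1}H^{-1/2}$ and $N = A^{-1/2}H^{-1}H'H^{-1/2}$, and this is positive unless $M = N = 0$.

The function $\Phi$ is invariant under conjugating both arguments by a block diagonal matrix with blocks $\pm I_{d_l}$. Averaging over these conjugations removes the off-diagonal blocks of $A$ and $H$. Together with \eqref{eq:Hl} and the inequality $\tr H_l \cdot \tr H_l^{-1} \geq d_l^2$, this gives
\[
\Phi(A,H) \geq \sum_l \tr H_l^{-1} \geq \sum_l d_l^2 = F(n,k) + \sum_l (d_l - q)(d_l - q - 1) \geq F(n,k),
\]
where blocks of size zero contribute zero.

Suppose $\tr\Gamma = F(n,k)$. Then each $d_l$ is $q$ or $q+1$, and in particular positive. By strict convexity $H$ is block diagonal, so the column spaces $V_l$ of the matrices $W_l$ are mutually orthogonal. Furthermore, $H_l = I/d_l$, and equality holds in \eqref{eq:Hl}. Hence the $u_i$ with $i \in P_l$ are unit vectors in $V_l$, we have $\sum_{i \in P_l} c_i u_i = 0$, and
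\[
d_l \sum_{i \in P_l} c_i u_i u_i\T = d_l W_l W_l\T
\]
is the orthogonal projection onto $V_l$. This means that the $d_l + 1$ vectors
\[
\sqrt{c_i}\,\big(1, \sqrt{d_l}\, u_i\big), \qquad i \in P_l,
\]
form a Parseval frame in the $(d_l+1)$-dimensional space $\R \oplus V_l$, and so they are orthonormal. Thus $\langle u_i, u_j\rangle = -1/d_l$ for distinct $i,j \in P_l$, and each part is a regular simplex inscribed in the unit sphere of $V_l$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $n \geq 2$ and $1 \leq k \leq n$. Every set of $n+k$ points in $S^{n-1}$ that is sufficiently close to $C_{n,k}$, but not isometric to it, has a strictly larger covering radius.
\end{theorem}

\begin{proof}
The convex hull of $C_{n,k}$ is a simplicial polytope, and its facets are obtained by omitting one vertex from each of the $k$ simplices. A small perturbation of the vertices does not change the facets and keeps the origin in the interior. Now apply Lemma~\ref{lem:join} and \eqref{eq:trace}.
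\end{proof}

\subsection{Optimality and uniqueness}

We now show that under \eqref{eq:range}, any configuration that is at least as good as $C_{n,k}$ satisfies the hypothesis of Lemma~\ref{lem:join}. Recall that $h$ is the distance from $n$ to the nearest multiple of $k$.

\begin{lemma}\label{lem:slackness}
Suppose $n \geq 10^4 k^2\sqrt{h}$ and $\tr\Gamma \leq F(n,k)$. Then $\varepsilon = 0$, and there is a partition into $k$ parts of which $T$ is always a transversal.
\end{lemma}

\begin{proof}
The assumption on $n$ says that $k\sqrt{h} \leq 10^{-4}\lambda$. By \eqref{eq:gap},
\[
D \leq h/\lambda \leq k\sqrt{h}/\lambda \leq 10^{-4},
\]
so Proposition~\ref{prop:second} applies. Since $\sum_i p_i^2/c_i \geq n^2/k$, it gives $0.4\lambda\theta\varepsilon \leq h$, and therefore $\varepsilon \leq 3h/\lambda^2$. This implies
\[
k\sqrt{\varepsilon} \leq \sqrt{3} \cdot 10^{-4} \qquad\text{and}\qquad n\varepsilon \leq 3 \cdot 10^{-4}\sqrt{h}.
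\]
In particular, the hypotheses of Proposition~\ref{prop:partition} hold, and it remains to show that $\varepsilon = 0$.

For $h = 0$ we have just done so. For $h \geq 1$, we have $1 + 5n\varepsilon \leq 1.01\sqrt{h}$. Since $q + 2 \leq 2\theta$, the partition from Proposition~\ref{prop:partition} satisfies
\[
(q+2)\sum_l |\delta_l| \leq 2\theta \cdot 1313\, k\sqrt{h}\,\varepsilon \leq 0.3\,\lambda\theta\,\varepsilon.
\]
Combining this with Proposition~\ref{prop:second} and Lemma~\ref{lem:integer} gives
\[
F(n,k) \geq \tr\Gamma \geq F(n,k) - 0.3\,\lambda\theta\,\varepsilon + 0.4\,\lambda\theta\,\varepsilon,
\]
and so $\varepsilon = 0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n \geq 2$ and $1 \leq k \leq n$, and suppose $n \geq 10^4 k^2\sqrt{h}$. Then $C_{n,k}$ is the unique optimal covering of $S^{n-1}$ by $n+k$ congruent caps, up to isometry. Its covering radius is $\arccos(F(n,k)^{-1/2})$.

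More generally, if the convex hull of $n+k$ points in the unit ball contains the concentric ball of radius $F(n,k)^{-1/2}$, then these points form an isometric copy of $C_{n,k}$.
\end{theorem}

\begin{proof}
Let $u_1,\dots,u_m$ be points as in the second statement. Then $R^2 \leq F(n,k)$, and so $\tr\Gamma \leq F(n,k)$ by \eqref{eq:trace}. By Lemma~\ref{lem:slackness}, the hypothesis of Lemma~\ref{lem:join} holds. Hence $\tr\Gamma = F(n,k)$, and the points form an isometric copy of $C_{n,k}$.

The first statement follows, because a subset of $S^{n-1}$ has covering radius at most $\phi < \pi/2$ exactly when its convex hull contains the ball of radius $\cos\phi$ around the origin.
\end{proof}

Outside the range \eqref{eq:range}, Proposition~\ref{prop:first} and \eqref{eq:gap} still show that the minimum of $R^2$ lies between $F(n,k) - k/4$ and $F(n,k)$. We have not tried to optimize the constant $10^4$. A proof of the full conjecture would have to be quite accurate when $n/k$ is small. For example, when $n=4$ and $k=3$, the cyclic polytope with vertices
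\[
\tfrac{1}{\sqrt2}(\cos a, \sin a, \cos 2a, \sin 2a), \qquad a \in \tfrac{2\pi}{7}\mathbb{Z},
\]
is not a direct sum of simplices and has $R^2 \approx 6.3$, while $F(4,3) = 6$.

\subsection{Covering the ball by smaller balls}

Theorem~\ref{thm:main} also solves the corresponding problem for the solid ball.

\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, the smallest radius for which $n+k$ congruent closed balls can cover the unit ball in $\R^n$ is $\sqrt{1 - 1/F(n,k)}$.
\end{theorem}

\begin{proof}
Let $\phi = \arccos(F(n,k)^{-1/2})$, so that the claimed radius is $\sin\phi$. A ball of radius $s < 1$ meets $S^{n-1}$ in a subset of a cap of angular radius $\arcsin s$. By Theorem~\ref{thm:main}, $n+k$ balls of radius less than $\sin\phi$ therefore do not even cover the sphere.

Conversely, for $u \in C_{n,k}$, the ball with center $(\cos\phi)\,u$ and radius $\sin\phi$ contains the cap with center $u$ and angular radius $\phi$. Since $F(n,k) \geq n \geq 2$, we have $\cos\phi \leq \sin\phi$, so it also contains the origin. The caps cover the sphere, and by convexity the balls cover the unit ball.
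\end{proof}

\end{document}
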